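\documentclass[10pt,aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\begin{document}

\title{Sharp frequency bounds and quasi-periodic oscillation limits on the magnetic charge of anti-de Sitter and rotating black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how strongly twin-peak quasi-periodic oscillations (QPOs) can limit the magnetic charge $Q_m$ of the anti-de Sitter (AdS) black hole of string-inspired Euler--Heisenberg theory. A recent grid fit with charged test particles reported $Q_m/M\lesssim0.2$. We replace the fit by an inequality that contains neither the orbital radius nor the Euler--Heisenberg coupling. For $Q_m^2\le2M^2$, every stable circular orbit of a particle of specific charge $q$ with $\Omega_r^2>-4\Lambda/3$ obeys
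$q^2Q_m^2\le M^{4/3}(\Omega_\theta^2-\Omega_r^2-\Lambda)(\Omega_r^2+4\Lambda/3)^{-4/3}$,
and the constant is optimal. We also prove a companion inequality for bound orbits of any eccentricity and inclination around magnetic Kerr--Sen and Kerr--Newman black holes of any spin. For the four sources and two resonance models considered in the earlier work, both inequalities give $|qQ_m|/M<28$. This is stronger than the reported limit whenever $|q|>140$, and it becomes $|Q_m|/M<2.6\times10^{-17}$ if the oscillating particles are protons. The dependence on $q$ cannot be removed, since every $0<|Q_m|<\sqrt2M$ reproduces the data of GRO~J1655--40 for some $q$. For weakly charged matter we show by explicit orbits that the limit $0.2$ does not hold, and we prove a nearly optimal replacement.\\

{\bf Keywords:} magnetic black holes; photon sphere; charged particles; fundamental frequencies; QPOs
\end{abstract}

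\maketitle
\tableofcontents

\section{Introduction}

Black holes may carry magnetic charge, and ordinary matter cannot neutralize it. In low-energy string theory the static magnetic black hole is the Gibbons--Maeda--Garfinkle--Horowitz--Strominger (GMGHS) solution \cite{GM,GHS}. Its rotating counterpart, which also carries an axion, is the magnetic Kerr--Sen solution \cite{Sen,Wu}. Bakopoulos et al.\ \cite{Bak} extended the static solution to a dilaton-coupled Euler--Heisenberg theory with a cosmological constant. Lensing by the asymptotically flat solution has been compared with Event Horizon Telescope data \cite{Lens}, and magnetic charges have also been constrained through their effect on the interstellar medium \cite{Ghosh,Jana}.

X-ray timing offers another probe. In resonance models, the twin-peak QPOs of accreting black holes are combinations of the radial and vertical frequencies of orbiting matter \cite{AK}. Such models have been fitted to many magnetically charged spacetimes \cite{Stringy,KNKTN,Ali,Jum,Kha}. The work closest to ours is that of Ahmed, Fathi and Al-Badawi \cite{AFA}. They considered charged particles around the AdS black hole of Ref.~\cite{Bak}, scanned the orbital radius and $Q_m$ for four sources, and reported $Q_m/M\lesssim0.2$ at $1\sigma$. The particle charge, the nonlinear coupling and $\Lambda$ were not varied in that scan, and rotation was not included.

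The motion of an electric charge near a static monopole is well understood. It takes place on a cone, as Poincar\'e found in flat space \cite{Poincare}, and its radial part is that of a neutral particle \cite{GK,Lim,Nakao}. The resulting increase of the azimuthal frequency is given in Refs.~\cite{Li,Dogan}. Li, Del Grosso and Kaplan \cite{Li} observed that an extremely small magnetic charge displaces electron orbits from the equator. They treated the rotating case numerically and suggested that the effect might yield a constraint. The sensitivity of charged-particle QPO models to very weak external fields had been pointed out by Kolo\v{s}, Stuchl\'ik and Tursunov \cite{KST,KTS}.

Sensitivity alone does not give an upper limit, because a change of $Q_m$ may be offset by a change of radius, coupling, spin or orbital shape. In the present work we prove inequalities from which these unknowns have been eliminated, Eqs.~\eqref{main} and \eqref{rot}. To our knowledge they are new. They bound $|qQ_m|$ by the mass and two observed frequencies, and for ionized emitters they lower the limit of Ref.~\cite{AFA} by fourteen or more orders of magnitude. A third inequality, Eq.~\eqref{weak}, covers weakly charged matter. All numbers below come from substitution in closed formulas.

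Section~\ref{s2} introduces the spacetimes. Section~\ref{s3} establishes estimates that hold outside the photon sphere, and Section~\ref{s4} applies them to neutral particles. Section~\ref{s5} gives the equations of motion of charged particles. The frequency bounds are derived in Section~\ref{s6} and compared with QPO data in Section~\ref{s7}. Section~\ref{s8} contains our conclusions.

\section{Theoretical framework of the magnetic black holes}\label{s2}

We use Gaussian units with $G=c=1$. The static solution of Ref.~\cite{Bak}, in the form used in Ref.~\cite{AFA}, is
\begin{gather}
ds^2=-f\,dt^2+\frac{dr^2}{f}+A\,(d\theta^2+\sin^2\theta\,d\varphi^2),\qquad \mathcal A=Q_m\cos\theta\,d\varphi,\label{metric}\\
f=1-\frac{2M}{r}-\frac{2\epsilon Q_m^4}{A^3}-\frac{\Lambda}{3}A,\qquad A=r(r-b),\qquad b=\frac{Q_m^2}{M}.
\end{gather}
The Euler--Heisenberg coupling $\epsilon$ has dimension (length)$^2$, and Ref.~\cite{AFA} takes $\epsilon=\pm M^2$. We allow any real $\epsilon$ and any $\Lambda\le0$. We assume that $M>0$ and that there is an event horizon $r_h>b$, the largest zero of $f$. Only the region $r>r_h$ is considered.

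It is convenient to define
\begin{gather}
u=\frac Mr,\qquad y=1-\frac br\in(0,1],\qquad \eta=\frac{2\epsilon Q_m^4}{A^3},\qquad \lambda=-\frac{\Lambda A}{3}\ge0,\\
w=\frac{2uy}{1+y},\qquad \gamma=\frac{A'^2}{A}=\frac{(1+y)^2}{y},\qquad \sigma=2-\frac{2}{(1+y)^2}\in\Big(0,\frac32\Big].
\end{gather}
The operator $\partial=A\,d/dA=[y/(1+y)]\,r\,d/dr$ acts as
\begin{equation}
\partial u=-\frac w2,\qquad \partial w=(1-\sigma)w,\qquad \partial\eta=-3\eta,\qquad \partial\lambda=\lambda,\qquad \partial\sigma\ge0.\label{rules}
\end{equation}
Since $f=1-2u-\eta+\lambda$, we have
\begin{equation}
v\equiv\partial f=w+3\eta+\lambda,\qquad N\equiv f-v=1-2u-w-4\eta,\qquad P\equiv\partial N=\sigma w+12\eta,\label{vNP}
\end{equation}
and $\partial v=v-P$.

To include rotation we use the asymptotically flat solutions \cite{Wu,Carter}
\begin{gather}
ds^2=-\frac\Delta\Sigma(dt-a\sin^2\theta\,d\varphi)^2+\frac\Sigma\Delta d\rho^2+\Sigma\,d\theta^2+\frac{\sin^2\theta}{\Sigma}\big[(A+a^2)d\varphi-a\,dt\big]^2,\label{rmetric}\\
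\mathcal A=\frac{Q_m\cos\theta}{\Sigma}\big[(A+a^2)d\varphi-a\,dt\big],\\
A=\rho^2-\delta^2,\qquad \Sigma=A+a^2\cos^2\theta,\qquad \Delta=A+a^2-2M\rho+Q_m^2 .
\end{gather}
There are two cases.
\begin{itemize}
\item For $\delta=Q_m^2/2M<M$ and $|a|\le M-\delta$ this is the magnetic Kerr--Sen black hole. At $a=0$ it reduces to Eq.~\eqref{metric} with $\epsilon=\Lambda=0$ and $r=\rho+\delta$.
\item For $\delta=0$ and $a^2+Q_m^2\le M^2$ it is the magnetic Kerr--Newman black hole.
\end{itemize}
In both cases the outer horizon $\rho_+$ and the parameters satisfy
\begin{equation}
\rho_+\ge M>\delta,\qquad Q_m^2\le2M^2,\qquad 9a^2+Q_m^2\le9M^2.\label{range}
\end{equation}

\section{Photon sphere and its exterior}\label{s3}

Circular null geodesics of Eq.~\eqref{metric} are the zeros of $\partial(f/A)=-N/A$. Put $B=\sigma w\le3w/2$. From Eq.~\eqref{rules},
\begin{equation}
\partial B\ge(1-\sigma)B\ge-B/2.\label{dB}
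\end{equation}
If $\eta\ge0$, then $P>0$ everywhere. If $\eta=-e<0$, the ratio $B/e$ increases strictly with $r$, so $P=B-12e$ changes sign at most once, from negative to positive. At the horizon $N=-v\le0$, while $N\to1$ at infinity. In either case, therefore, the set where $N>0$ is an interval $(r_s,\infty)$. We have $N(r_s)=0$, and $P>0$ and $N<1$ throughout this interval.

We shall need the following estimates for $r>r_s$:
\begin{align}
&w+3\eta>0,\qquad vP+6\eta N\ge0,\label{est1}\\
&N\le y,\qquad Nw/y\le w+3\eta\qquad\text{if }Q_m^2\le2M^2.\label{est2}
\end{align}
The condition $Q_m^2\le2M^2$ is equivalent to $1-2u\le y$. It holds automatically for $\epsilon\le0$, because $f(r_h)=0$ then gives $b<r_h\le2M$.

For $\eta\ge0$ all four estimates are immediate from Eq.~\eqref{vNP}. For $\eta=-e<0$, consider
\begin{equation}
\Psi=\frac{BP}{e}-24N=\frac{B^2}{e}-12B-24N ,
\end{equation}
which is nonnegative at $r_s$. Using $B\ge12e$ and Eq.~\eqref{dB},
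\begin{equation}
\partial\Psi=\Big(\frac{2B}{e}-12\Big)\partial B+\frac{3B^2}{e}-24P\ge\frac{2B^2}{e}-18B+288e>0 .
\end{equation}
Hence
\begin{equation}
24\,eN\le BP\le B^2\qquad(r>r_s).\label{key}
\end{equation}
Now $v\ge w-3e\ge w-B/4\ge B/4$, so $vP\ge BP/4\ge6eN$. This proves Eq.~\eqref{est1}.

Next, $4e\le B/3\le w/2$ gives $N\le y-w/2$. Writing $n=N/y\in(0,1)$, this reads $w/y\le2(1-n)$. With Eq.~\eqref{key} we obtain
\begin{equation}
3e=3e(1-n)+3en\le\frac B4(1-n)+\frac{B^2}{8y}\le\Big(\frac38+\frac9{16}\Big)w(1-n)\le w(1-n),
\end{equation}
which completes the proof of Eq.~\eqref{est2}. The size of $\epsilon$ has played no role.

\section{Dynamics of neutral particles}\label{s4}

A particle of specific energy $E$ and specific angular momentum $L$ obeys
\begin{equation}
\Big(\frac{dr}{d\tau}\Big)^2=E^2-U,\qquad U=f\Big(1+\frac{L^2}{A}\Big),\qquad \partial U=v-\frac{L^2N}{A}.\label{radial}
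\end{equation}
On a circular orbit $\partial U=0$, so $N(1+L^2/A)=f>0$ and the orbit lies in $r>r_s$. It has
\begin{equation}
L^2=\frac{Av}{N},\qquad \frac{dt}{d\tau}=\frac1{\sqrt N},\qquad \Gamma\equiv A\frac{dt}{d\tau}=\frac{A}{\sqrt N},\qquad \Omega_K^2\equiv\frac{L^2}{\Gamma^2}=\frac vA .\label{circ}
\end{equation}
The Keplerian frequency $\Omega_K$ decreases outward, because $\partial(v/A)=-P/A$. On the orbit $\partial^2U=2v-Pf/N$ and $U''=\gamma\,\partial^2U/A$. The radial frequency measured in the time $t$ is $\Omega_r^2=NU''/2$, which gives
\begin{equation}
A\Omega_r^2=\frac\gamma2\,(2vN-Pf)=\frac{Nw}{y}+\gamma N\lambda-\frac\gamma2\,(vP+6\eta N).\label{Or}
\end{equation}
An orbit is called stable if $\Omega_r^2>0$. For $Q_m=0$ we recover the Schwarzschild--AdS expression $r^2\Omega_r^2=u(1-6u)+\lambda(4-15u)$.

By Eq.~\eqref{est1}, the last term of Eq.~\eqref{Or} is never positive. For $Q_m^2\le2M^2$ we also have $\gamma N\le(1+y)^2\le4$, and so $A\Omega_r^2\le Nw/y+4\lambda$. We estimate $Nw/y$ in two ways. The first uses $w/y\le u/\sqrt y=M/\sqrt A$ and $N\le N^{3/4}$, and the second uses Eq.~\eqref{est2}. The results are
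\begin{equation}
\Omega_r^2+\frac{4\Lambda}3\le\frac{M}{\Gamma^{3/2}},\qquad \Omega_r^2+\Lambda\le\Omega_K^2 .\label{two}
\end{equation}
When $\Lambda=0$, the first of these needs no restriction on $Q_m$.

For weakly charged matter we also need a lower bound on $k=\Omega_r/\Omega_K$. In the rest of this section we assume
\begin{equation}
p\equiv Q_m^2/M^2\le1,\qquad|\epsilon|\le M^2.\label{small}
\end{equation}
Equation~\eqref{Or} reads $k^2=\gamma N-\frac12\gamma P(1+N/v)$. At fixed $r$ only $v$ depends on $\lambda$, so $k^2$ is smallest at $\lambda=0$. There, using $y=1-pu$,
\begin{equation}
1-k^2=(6-p)u-\frac{p^2u^2(1-2u)}{y}+\eta T,\qquad T=6\gamma+\frac4y+\frac{3N}{v}\Big(\gamma+\frac1y\Big)>0.\label{kexact}
\end{equation}
Suppose first that $r\ge5M$. Then
\begin{equation}
y\ge\frac45,\qquad \frac uy\le\frac14,\qquad \gamma\le4.05,\qquad \frac{8u}9\le w\le u,\qquad |\eta|\le\frac{2p^2u^6}{y^3}\le\frac{pu^3}{32}.\label{crude}
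\end{equation}
For $\eta>0$ we have $N/v\le9/(8u)-13/4$, and hence $T\le29.3+15.9\,N/v<18/u$. For either sign of $\eta$ it follows that $1-k^2\le(6-p)u+\frac9{16}pu^2$. On the other hand,
\begin{equation}
M^2\Omega_K^2=\frac{u^2v}{y}\ge u^3\Big(1+\frac{pu}{2}-\frac{3pu}{128}\Big)\ge u^3(1+0.15\,pu)^3,\label{OKlow}
\end{equation}
so $(6-p)(M\Omega_K)^{2/3}\ge(6-p)u+\frac34pu^2$. Combining the two estimates,
\begin{equation}
1-k^2\le(6-p)(M\Omega_K)^{2/3}\qquad(r\ge5M).\label{prec}
\end{equation}
In the same region Eq.~\eqref{crude} gives $v\ge0.99\,w$ and $N\le1.01\,(1-2u-w)$. Therefore
\begin{equation}
\frac{L^2}{M^2}\ge\frac{0.99}{1.01}\,\frac{2y^2}{u\,[1+y-2u(1+2y)]}\ge\frac{0.99}{1.01}\,\frac{16y^2(1+2y)}{(1+y)^2}>8\qquad(r\ge5M),\label{L8}
\end{equation}
where the quadratic in $u$ has been replaced by its maximum. Finally, Eq.~\eqref{OKlow} at $r=5M$ and the monotonicity of $\Omega_K$ show that
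\begin{equation}
(6-p)(M\Omega_K)^{2/3}>1\qquad(r_s<r<5M).\label{inner}
\end{equation}

\section{Dynamics of charged particles}\label{s5}

A particle of specific charge $q$ satisfies $g^{\mu\nu}(\pi_\mu-q\mathcal A_\mu)(\pi_\nu-q\mathcal A_\nu)=-1$, and $E=-\pi_t$ and $L_z=\pi_\varphi$ are conserved. We write
\begin{equation}
j=qQ_m,\qquad x=\cos\theta,\qquad d\zeta=d\tau/\Sigma ,
\end{equation}
where $\zeta$ is Mino time \cite{Mino} and $\Sigma=A$ in the static case.

For the metric \eqref{metric}, the Hamilton--Jacobi equation separates with the constant $L^2=\pi_\theta^2+(L_z-jx)^2/\sin^2\theta$. The radial equation is Eq.~\eqref{radial}, so all of Section~\ref{s4} applies to charged particles. The polar equation is
\begin{equation}
\Big(\frac{dx}{d\zeta}\Big)^2=L^2(1-x^2)-(L_z-jx)^2 .
\end{equation}
This is a harmonic oscillator of frequency $\sqrt{L^2+j^2}$, centered at $x=jL_z/(L^2+j^2)$. At constant $r$ we have $dt/d\zeta=\Gamma$, and the vertical frequency at any amplitude is
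\begin{equation}
\Omega_\theta^2=\Omega_K^2+\frac{j^2}{\Gamma^2}.\label{Ot}
\end{equation}
It equals the frequency of revolution on the Poincar\'e cone, in agreement with Refs.~\cite{Li,Dogan}.

Equations~\eqref{Or} and \eqref{Ot} differ from the frequencies printed in Ref.~\cite{AFA}. The expression given there for $\Omega_r^2$ behaves as $-3M/r^3$ far from a Schwarzschild black hole, instead of $M/r^3$. The expression for $\Omega_\theta^2$ contains a term linear in $j$, which the exact result \eqref{Ot} does not have.

For the rotating metric \eqref{rmetric}, the potential obeys $(A+a^2)\mathcal A_t+a\mathcal A_\varphi=0$ and $\mathcal A_\varphi+a\sin^2\theta\,\mathcal A_t=Q_mx$. Carter's separation \cite{Carter} then gives, with $\ell=L_z-aE$,
\begin{align}
\Big(\frac{d\rho}{d\zeta}\Big)^2&=R(\rho)=(EA-a\ell)^2-\Delta\,(A+K),\label{R}\\
\Big(\frac{dx}{d\zeta}\Big)^2&=X(x)=(1-x^2)(K-a^2x^2)-(\ell+aEx^2-jx)^2.\label{X}
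\end{align}
The constant $K=\pi_\theta^2+a^2x^2+(\ell+aEx^2-jx)^2/\sin^2\theta$ is nonnegative. In terms of $\beta=1-E^2$ and $C=K+a^2+2aE\ell$,
\begin{align}
R&=-\beta\rho^4+2M\rho^3-(C+Q_m^2-2\beta\delta^2)\rho^2+2M(K-\delta^2)\rho+R(0),\label{Rexp}\\
-\tfrac12X''&=C+j^2-6aEjx-6a^2\beta x^2.\label{Xpp}
\end{align}
The same constant $C$ appears in both lines. This will allow us to compare the two frequencies without solving for the orbit.

\section{Bounds from the fundamental oscillations}\label{s6}

\subsection{Static AdS black hole}

Equation~\eqref{Ot} gives $j^2=\Gamma^2(\Omega_\theta^2-\Omega_K^2)$, and Eq.~\eqref{two} bounds each of the two factors. We arrive at our first result. \emph{For any $\epsilon$, any $\Lambda\le0$ and $Q_m^2\le2M^2$, every circular orbit outside the black hole \eqref{metric} with $\Omega_r^2>-4\Lambda/3$ satisfies}
\begin{equation}
\boxed{\;q^2Q_m^2\le\frac{M^{4/3}\,(\Omega_\theta^2-\Omega_r^2-\Lambda)}{(\Omega_r^2+4\Lambda/3)^{4/3}}\;}\label{main}
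\end{equation}
Some special cases show its scope.
\begin{itemize}
\item For $\Lambda=0$ it reads
\begin{equation}
\frac{|qQ_m|}{M}\le\mathcal G,\qquad \mathcal G\equiv(M\Omega_r)^{-1/3}\sqrt{\max\{\Omega_\theta^2/\Omega_r^2-1,\,0\}}.\label{G}
\end{equation}
\item The constant is optimal. Fix $\epsilon$ and $Q_m\neq0$, set $\Lambda=0$, and let $r\to\infty$ with $j/L\ne0$ fixed. Then $\Gamma\simeq r^2$ and $\Omega_r^2\simeq\Omega_K^2\simeq M/r^3$, so the ratio of the two sides of Eq.~\eqref{main} tends to one.
\item Black holes with $Q_m^2>2M^2$ exist only for $\epsilon>0$. For $\Lambda=0$ they still obey the first inequality in Eq.~\eqref{two}, and $|j|\le\Gamma\Omega_\theta$ gives
\begin{equation}
|qQ_m|/M\le(M\Omega_r)^{-1/3}\,\Omega_\theta/\Omega_r .\label{over}
\end{equation}
\end{itemize}

A different bound is useful when $q$ is small. Assume Eq.~\eqref{small}, and consider a stable circular orbit with $|q|\le8$ and $\kappa^2\equiv\Omega_r^2/\Omega_\theta^2\le1/20$. For $r\ge5M$, the identity $k^2=\kappa^2(1+j^2/L^2)$ and Eq.~\eqref{L8} give $\kappa^2\le k^2\le9\kappa^2$. The function $h(z)=z(1-z)^3$ increases up to $z=1/4$ and decreases afterwards, and $h(9\kappa^2)\ge9(0.55)^3\kappa^2>h(\kappa^2)$. Thus $h(k^2)\ge h(\kappa^2)$. Cubing Eq.~\eqref{prec} and multiplying by $k^2$, we find
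\begin{equation}
(6-p)^3M^2\Omega_r^2\ge h(k^2)\ge\kappa^2(1-\kappa^2)^3,
\end{equation}
that is, $(6-p)(M\Omega_\theta)^{2/3}\ge1-\kappa^2$. For $r<5M$ the same conclusion follows from Eq.~\eqref{inner}, since $\Omega_\theta\ge\Omega_K$. Under the stated assumptions, and for every $\Lambda\le0$, we therefore have
\begin{equation}
\boxed{\;\frac{Q_m^2}{M^2}\le6-\frac{1-\Omega_r^2/\Omega_\theta^2}{(M\Omega_\theta)^{2/3}}\;}\label{weak}
\end{equation}

\subsection{Rotating black holes}

By a bound orbit we mean one that oscillates between simple roots $\rho_1>\rho_2>\rho_+$ of $R$, or stays at a double root $\rho_1=\rho_2>\rho_+$ with $R''<0$. Let $\Upsilon_r$ and $\Upsilon_\theta$ be the angular frequencies of $\rho(\zeta)$ and $x(\zeta)$, taken as small-oscillation frequencies at a double root. The observed frequencies are $\Omega_i=\Upsilon_i/\Gamma$, where $\Gamma$ is the $\zeta$-average of $dt/d\zeta$ \cite{Mino,DH}.

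We first locate the roots of $R$. Since $R(\rho_+)\ge0$ and $R<0$ just below $\rho_2$, there is a root $\rho_3\in[\rho_+,\rho_2)$. If $\beta\le0$, then $R\to+\infty$ at large $\rho$, and there would be a fourth root above $\rho_1$. This is impossible for $\beta=0$, where $R$ is cubic. It is also impossible for $\beta<0$, where the roots sum to $2M/\beta<0$. Hence $\beta>0$.

Let $\rho_4$ be the remaining root, which is real, and put $S=\rho_1+\rho_2$ and $s=\rho_3+\rho_4$. The coefficients in Eq.~\eqref{Rexp} give
\begin{gather}
\beta(S+s)=2M,\label{V1}\\
\beta(\rho_1\rho_2+Ss+\rho_3\rho_4+2\delta^2)=C+Q_m^2,\label{V2}\\
(\rho_1\rho_2+\delta^2)\,s+(\rho_3\rho_4+\delta^2)\,S=2MK/\beta\ge0.\label{V3}
\end{gather}
If $s<0$, then $\rho_3\rho_4<-\rho_3^2<-\delta^2$, and both terms on the left of Eq.~\eqref{V3} would be negative. Thus $s\ge0$. Because $\rho_1\rho_2+\delta^2\le S^2$, Eq.~\eqref{V3} also gives $Ss+\rho_3\rho_4+\delta^2\ge0$. Equations~\eqref{V1} and \eqref{V2} now yield
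\begin{equation}
\beta\sqrt{\rho_1\rho_2}\le M,\qquad \beta\rho_1\rho_2\le C+Q_m^2.\label{roots}
\end{equation}

We next estimate the radial frequency. On the orbit $R=\beta(\rho_1-\rho)(\rho-\rho_2)Z^2$, where
\begin{equation}
Z^2=(\rho-\rho_3)(\rho-\rho_4)\le\rho^2-\rho_3^2\le A\le\rho^2 .
\end{equation}
Outside the horizon $\Delta\le A+a^2$, by Eq.~\eqref{range}. The reversed Cauchy--Schwarz inequality for timelike vectors then gives
\begin{equation}
\Big(\frac{dt}{d\tau}\Big)^2\ge-g^{tt}=\frac{(A+a^2)^2-\Delta a^2\sin^2\theta}{\Sigma\Delta}\ge\frac{A+a^2}{\Delta}\ge1,
\end{equation}
so $dt/d\zeta\ge A$. Substitute $2\rho=S-(\rho_1-\rho_2)\cos\psi$, for which $d\zeta=d\psi/(\sqrt\beta\,Z)$, and let $\langle\cdot\rangle$ denote the average over $\psi$. Then
\begin{equation}
\Upsilon_r=\frac{\sqrt\beta}{\langle1/Z\rangle}\le\frac{\sqrt\beta}{\langle A^{-1/2}\rangle},\qquad
\Omega_r\le\frac{\sqrt\beta}{\langle A/Z\rangle}\le\frac{\sqrt\beta}{\langle A^{1/2}\rangle}.
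\end{equation}
We have $\langle A^{-1/2}\rangle\ge\langle1/\rho\rangle=(\rho_1\rho_2)^{-1/2}$ and $\langle A^{1/2}\rangle\langle A^{-1/2}\rangle\ge1$. It follows that $\Upsilon_r^2\le\beta\rho_1\rho_2$ and $\Upsilon_r\Omega_r\le\beta$. By Eq.~\eqref{roots},
\begin{equation}
\Upsilon_r^2\le C+Q_m^2,\qquad \Gamma^3\Omega_r^4=\Upsilon_r^3\,\Omega_r\le M^2 .\label{kepler}
\end{equation}
These are the rotating analogues of Eq.~\eqref{two}.

It remains to estimate the polar frequency. Put $\mathcal B=j^2-6|aj|-Q_m^2$ and suppose that $\mathcal B>0$. Then $|j|>6|a|$, so $a^2\beta\le|aj|(1-|E|)$. Equations~\eqref{Xpp} and \eqref{kepler} give, for $|x|\le1$,
\begin{equation}
-\tfrac12X''\ge C+j^2-6|aj|\ge\Upsilon_r^2+\mathcal B .
\end{equation}
Thus $X$ is strictly concave on $[-1,1]$. As $X(\pm1)\le0$, the motion lies between two roots $x_-\le x_+$ in this interval. Between them $X\ge(\Upsilon_r^2+\mathcal B)(x_+-x)(x-x_-)$, and the period integral gives $\Upsilon_\theta^2\ge\Upsilon_r^2+\mathcal B$. At a double root the same follows from $\Upsilon_\theta^2=-X''/2$. Therefore
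\begin{equation}
\mathcal B\le\Gamma^2(\Omega_\theta^2-\Omega_r^2)\le M^2\mathcal G^2 .
\end{equation}
If $\mathcal B\le0$, the inequality $\mathcal B\le M^2\mathcal G^2$ is trivial. Solving it for $|j|$ and using Eq.~\eqref{range}, we obtain our second main result. \emph{Every bound orbit around a magnetic Kerr--Sen or Kerr--Newman black hole satisfies}
\begin{equation}
\boxed{\;|qQ_m|\le3|a|+\sqrt{9a^2+Q_m^2+M^2\mathcal G^2}\le M\Big(3+\sqrt{9+\mathcal G^2}\Big)\;}\label{rot}
\end{equation}
No restriction has been placed on the spin, the eccentricity, the inclination or the sense of revolution.

\section{QPO constraints on the magnetic charge}\label{s7}

We use the data and the two epicyclic resonance models of Ref.~\cite{AFA}. In both models $\nu_U=\nu_\theta+\nu_r$. The lower peak is $\nu_L=\nu_\theta$ in ER3 and $\nu_L=\nu_\theta-\nu_r$ in ER4. Hence
\begin{equation}
\text{ER3:}\ \ (\nu_r,\nu_\theta)=(\nu_U-\nu_L,\ \nu_L),\qquad
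\text{ER4:}\ \ (\nu_r,\nu_\theta)=\tfrac12(\nu_U-\nu_L,\ \nu_U+\nu_L),
\end{equation}
with $M\Omega_i=(M/M_\odot)\,\nu_i/(32312.5\ \mathrm{Hz})$.

In either model $\mathcal G$ decreases with $M$ and $\nu_U$ and increases with $\nu_L$. Its maximum over the box of quoted errors is therefore attained at one corner, and is listed in Table~\ref{tab}. For example, GRO~J1655--40 in ER4 has $\nu_r=72$~Hz, $\nu_\theta=374$~Hz and $M=5.1M_\odot$ at that corner, so $\mathcal G\simeq4.448\times5.097<22.7$. The entries are worst cases over the box and not confidence levels. They depend only weakly on the mass, since $\mathcal G\propto M^{-1/3}$.

\begin{table}[ht]
\centering
\begin{tabular}{l|ccc|cc|cc}
\hline\hline
 & & & & \multicolumn{2}{c|}{static, Eq.~\eqref{G}} & \multicolumn{2}{c}{any spin, Eq.~\eqref{rot}}\\
Source & $\nu_U$ [Hz] & $\nu_L$ [Hz] & $M/M_\odot$ & ER3 & ER4 & ER3 & ER4\\
\hline
XTE J1550--564 & $276\pm3$ & $184\pm5$ & $9.1\pm0.61$ & 7.2 & 24.3 & 10.8 & 27.5\\
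GRO J1655--40 & $451\pm5$ & $298\pm4$ & $5.4\pm0.3$ & 6.6 & 22.7 & 10.3 & 25.9\\
M82 X--1 & $5.07\pm0.06$ & $3.32\pm0.06$ & $415\pm63$ & 7.0 & 24.4 & 10.7 & 27.6\\
Sgr A$^*$ & $(1.445\pm0.16)\,10^{-3}$ & $(0.886\pm0.04)\,10^{-3}$ & $(4.1\pm0.6)\,10^{6}$ & 7.1 & 22.7 & 10.8 & 25.9\\
\hline\hline
\end{tabular}
\caption{Upper limits on $|qQ_m|/M$ for $\Lambda=0$, rounded upward. The data are those compiled in Ref.~\cite{AFA}.}
\label{tab}
\end{table}

A small negative $\Lambda$ changes little. Consider $-10^{-5}\le\Lambda M^2\le0$, which includes the value used for charged particles in Ref.~\cite{AFA}. All the boxes have $M^2\Omega_r^2>7.8\times10^{-5}$, so Eq.~\eqref{main} gives
\begin{equation}
\frac{j^2}{M^2}\le\Big[\mathcal G^2+\frac{|\Lambda|M^2}{(M\Omega_r)^{8/3}}\Big]\Big(1+\frac{4\Lambda}{3\Omega_r^2}\Big)^{-4/3}<1.29\,(24.4^2+3.1)<28^2 .
\end{equation}
For $\Lambda=0$ and $Q_m^2>2M^2$, Eq.~\eqref{over} gives $|j|/M<25$. In all these cases, static or rotating, each of the four sources obeys
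\begin{equation}
\boxed{\;\frac{|Q_m|}{M}<\frac{28}{|q|}\;}\label{limit}
\end{equation}
This is below $0.2$ for $|q|>140$, which corresponds to about one excess elementary charge per $8\times10^{15}$ proton masses. For free charges the limits are as follows.
\begin{itemize}
\item Singly ionized iron, $q\simeq2.0\times10^{16}$: $\ |Q_m|/M<1.4\times10^{-15}$.
\item Protons, $q\simeq1.11\times10^{18}$: $\ |Q_m|/M<2.6\times10^{-17}$.
\item Electrons, $|q|\simeq2.04\times10^{21}$: $\ |Q_m|/M<1.4\times10^{-20}$.
\end{itemize}

We now show that these data allow little further improvement. For $\epsilon=\Lambda=0$, Eqs.~\eqref{circ} and \eqref{Or} reduce to
\begin{equation}
M^2\Omega_K^2=\frac{2u^3}{1+y}\ge u^3,\qquad k^2=\frac{1-2u(1+y+y^2)}{y}.\label{ghs}
\end{equation}
The central values for GRO~J1655--40 in ER4 are $M^2\Omega_r^2=1.634\times10^{-4}$ and $M^2\Omega_\theta^2=3.917\times10^{-3}$. Take any $0<Q_m^2<2M^2$. At $r=15M$, Eq.~\eqref{ghs} gives $M^2\Omega_r^2\ge u^3(1-6u)>1.7\times10^{-4}$, while $\Omega_r\to0$ at infinity. Some radius $r>15M$ therefore has the observed radial frequency. At that radius $M^2\Omega_K^2<3.2\times10^{-4}$ and $\Gamma>195M^2$. Equation~\eqref{Ot} then reproduces the observed vertical frequency with a real $j$, and $|j|>11M$.

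Thus every such $Q_m$ fits this source exactly for a suitable $q$, and no limit below $\sqrt2M$ can be independent of $q$. As $Q_m\to0$ these fits approach $r\simeq15.55M$ and $|qQ_m|\simeq16.3M$, whereas Eq.~\eqref{G} gives $20.5M$ for the same data. The bound is within a factor $1.3$ of the best possible here.

The limit $0.2$ also fails for neutral and weakly charged matter. Equation~\eqref{ghs} with $q=0$ gives the following orbits for GRO~J1655--40.
\begin{itemize}
\item In ER3, the choice $Q_m=0.7M$, $r=7.47M$, $M=5.4M_\odot$ has $M\Omega_K=0.04980$ and $k^2=0.2658$. The peaks are $(\nu_U,\nu_L)=(451.6,\,298.0)$~Hz, almost exactly the central values.
\item In ER4, the choice $Q_m^2=0.15M^2$, $r=6.1M$, $M=5.7M_\odot$ has $M\Omega_K=0.06679$ and $k^2=0.0414$. The peaks are $(455.6,\,301.6)$~Hz, inside the error box.
\end{itemize}
By Eqs.~\eqref{circ} and \eqref{kexact}, taking $\epsilon=\pm M^2$ moves these peaks by less than $0.2$~Hz.

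A valid limit in this regime follows from Eq.~\eqref{weak}. In ER4 the error box of GRO~J1655--40 has $\kappa^2<0.047$. The term subtracted in Eq.~\eqref{weak} is proportional to $M^{-2/3}\nu_U\nu_L(\nu_U+\nu_L)^{-8/3}$. It decreases in all three variables, because $\nu_L/(\nu_U+\nu_L)>3/8$ in the box. At the corner $(456\ \mathrm{Hz},\,302\ \mathrm{Hz},\,5.7M_\odot)$ it equals $0.95872/0.16473\simeq5.820$. Within the domain \eqref{small}, and for every $\Lambda\le0$, we conclude that
\begin{equation}
|Q_m|/M<0.43\qquad(\text{ER4},\ |q|\le8).\label{043}
\end{equation}
The second orbit above has $|Q_m|/M\simeq0.387$, so this limit cannot be lowered by more than about ten percent.

\section{Conclusion}\label{s8}

We have shown that the mass of a magnetic black hole and the two epicyclic frequencies of an orbiting charge bound the product $|qQ_m|$. For the string-inspired Euler--Heisenberg AdS black hole, the bound \eqref{main} holds for every value of the nonlinear coupling and has the optimal constant. For magnetic Kerr--Sen and Kerr--Newman black holes, the bound \eqref{rot} holds for all spins and all bound orbits.

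Applied to the data of Ref.~\cite{AFA}, these results give $|Q_m|/M<28/|q|$. For protons this is almost sixteen orders of magnitude below the earlier value $0.2$. Exact fits show that the factor $1/|q|$ is unavoidable and that the numerical constant is close to the best possible. For weakly charged matter no such gain exists: the value $0.2$ is too small, and Eq.~\eqref{043} replaces it in the ER4 model.

The observational limits rest on the assumption made in Ref.~\cite{AFA}, that the QPOs are frequencies of a test particle moving in the field of the black hole alone. Collective plasma forces, radiation reaction, external fields and an electric charge on the hole are neglected, and the effective $q$ must come from a model of the emitter. Our rotating result is restricted to $\epsilon=\Lambda=0$. Extending it to nonzero couplings, and determining the best coefficient of $|a|$ in Eq.~\eqref{rot}, remain open problems.

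\end{document}
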